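\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\newtheorem{cla}[te]{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\o{\omega}\def\k{\kappa}\def\l{\lambda}\def\s{\sigma}\def\z{\zeta}
\def\ba{\bar\alpha}
\def\fb{{\mathfrak b}}\def\fc{{\mathfrak c}}\def\fh{{\mathfrak h}}
\def\P{{\mathbb P}}\def\B{{\mathbb B}}
\def\CP{{\mathcal P}}\def\CO{{\mathcal O}}\def\CR{{\mathcal R}}
\def\CX{{\mathcal X}}\def\CF{{\mathcal F}}\def\CJ{{\mathcal J}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\tp}{tp}\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cc}{cc}\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ro}{ro}\DeclareMathOperator{\Col}{Col}
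\DeclareMathOperator{\Fn}{Fn}
\begin{document}
\begin{center}
{\large\bf CARDINALS COLLAPSED BY THE COPIES\\ OF AN UNCOUNTABLE ORDINAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\P(\a)$ be the set of subsets of an ordinal $\a$ of order type $\a$, ordered by inclusion.
Kurili\'c proved that for $\a\geq\o_1$ its separative quotient is $\s$-closed or collapses $\o_2$ to $\o$.
We determine the collapsed cardinals without assumptions on cardinal arithmetic.
In the first alternative every uncountable cardinal below the chain condition of $\P(\a)$, in particular $|\a|^+$, is collapsed to $\o_1$.
In the second alternative the same holds with $\o$ in place of $\o_1$ for every indecomposable $\a$ whose multiplicative factors have regular cardinalities, and for finite sums of such ordinals.
For $\o_1^{\o+2}\leq\a<\o_2$ the Boolean completion of $\P(\a)$ is, in ZFC, either $\Col(\o_1,2^{\o_1})$ or $\Col(\o,2^{\o_1})$, and the bound $\o_1^{\o+2}$ is optimal.
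\end{abstract}

\section{Introduction}\label{S1}
The copies of a relational structure inside itself, ordered by inclusion, form a forcing notion, and structures can be compared by the generic extensions which their copies produce.
For an ordinal $\a$ this forcing is $\P(\a)=\{A\subset\a:\tp A=\a\}$.
We write $\sq\P$ for the separative quotient of a poset $\P$ and $\ro(\sq\P)$ for its Boolean completion, and we put $\CP_\k=(P(\k)/[\k]^{<\k})^+$.
Kurili\'c analysed countable ordinals in \cite{Kord}, and in \cite{K} he obtained the following dichotomy.

\begin{te}[Kurili\'c]\label{TK}
Let $\a\geq\o_1$. Then either $\sq\P(\a)$ is $\s$-closed and a finite power of $\CP_\o$ embeds completely into it, or $\CP_\l$ embeds completely into it for a regular $\l>\o$, in which case $\o_2$ is collapsed to $\o$.
\end{te}

Put $\fh_\a=\o_1$ in the first alternative and $\fh_\a=\o$ in the second.
Let $\cc(\P)$ be the least cardinal $\chi$ such that $\P$ has no antichain of size $\chi$.
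Cardinals $\geq\cc(\P(\a))$ are preserved, so the strongest possible conclusion is
\begin{equation}\label{max}
\P(\a)\mbox{ forces }|\chi|\leq\fh_\a\mbox{ for every }\chi<\cc(\P(\a)).
\end{equation}
The case in which $\a$ is a cardinal has a long history.
Balcar and Simon \cite{BS} studied the distributivity of $\CP_\k$.
Kojman and Shelah \cite{KS} showed that $\CP_\k$ collapses $\k^{\aleph_0}$ to $\o_1$ when $\k>\cf\k=\o$.
Shelah \cite{She} proved (\ref{max}) for uncountable cardinals $\k$ which are regular, or of countable cofinality, or larger than $2^{\cf\k}$.
For other ordinals, the collapses found in \cite{K} come from an embedded $\CP_\l$, where $\l$ may be far below $|\a|$, or from reduced powers of collapsing algebras \cite{KCol}.
In this way $\ro(\sq\P(\a))$ is identified in \cite{K} for several classes of ordinals under additional hypotheses; for $\a<\o_2$ the hypothesis is $\fh<\fc=\o_2=2^{\o_1}$.

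Our results are theorems of ZFC.
If $\d=\o^{\e_1}+\dots+\o^{\e_k}$, where $\e_1\geq\dots\geq\e_k$, we call the ordinals $\g_l=\o^{\o^{\e_l}}$ the {\it factors} of $\o^\d=\g_1\cdots\g_k$.
We say that $\d$ is {\it good} if $\sq\P(\o^\d)$ is $\s$-closed or all the cardinals $|\g_l|$ are regular.
Every non-zero $\d<\aleph_\o$ is good.

\begin{te}\label{main}
Let $\a=\o^{\d_n}s_n+\dots+\o^{\d_1}s_1+m$, where $\d_n>\dots>\d_1>0$, be the Cantor normal form of an uncountable ordinal.

{\rm (a)} If $\sq\P(\a)$ is $\s$-closed, then {\rm(\ref{max})} holds.

{\rm (b)} If all $\d_i$ are uncountable and good, then {\rm(\ref{max})} holds.

{\rm (c)} If $\d_n$ is good, then $\P(\a)$ collapses $|\a|^+$ to $\fh_\a$.

{\rm (d)} If $\o_1^{\o+2}\leq\a<\o_2$, then $\ro(\sq\P(\a))\cong\Col(\fh_\a,2^{\o_1})$.
Consistently, this fails for every uncountable $\a<\o_1^{\o+2}$.
\end{te}

So the collapsed cardinals are determined completely in the first alternative of Theorem \ref{TK}.
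In the second one, the word ``uncountable'' cannot be dropped from (b) (Example \ref{ex}).
We do not know whether the word ``good'' can be dropped.

All the collapses follow from one statement: for a good $\d\geq\o_1$, the generic ultrapower of $\o^\d$ has size at most $|\o_1^V|$ (Theorem \ref{ultra}).
Section \ref{S2} lists the results which we quote, and Section \ref{S3} describes how a copy meets the intervals determined by one factor.
Factors of regular cardinality are handled in Section \ref{S4}, by means of Shelah's theorems on $\CP_\k$.
In Section \ref{S5} we handle arbitrary factors in the $\s$-closed case.
The diagonal argument used there adapts the proof by Galvin and Prikry \cite{GP} of the Erd\H os--Hajnal theorem on $\o$-J\'onsson functions.
Section \ref{S6} contains the induction over the factors and its consequences.

\section{Preliminaries}\label{S2}
\paragraph{Ordinals}
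Sums, products and powers are ordinal operations, except in the expressions $2^\k$, $2^{<\k}$ and $\k^{\aleph_0}$.
Sets of ordinals are {\it consecutive} if each lies entirely below the later ones.
When we count ordinals or consecutive sets, ``$\xi$ many'' refers to the order type.
We use the following standard facts without mention.
If $\o^\d$ is divided into finitely many parts, then one of them has type $\o^\d$; every non-empty final segment of $\o^\d$ has this type as well.
An ordinal $\g=\o^{\o^\e}$ is closed under sums and products, and $\xi\g=\g$ for $0<\xi<\g$.
If a set of type $>ab$ is divided into at most $b$ consecutive parts, then one of them has type $\geq a$.

\paragraph{Posets of copies}
We restate the five cases of \cite{K} in terms of factors.

\begin{fac}[\cite{K}]\label{FK}
If $\a$ is as in Theorem \ref{main}, then $\P(\a)\cong\prod_i\P(\o^{\d_i})^{s_i}$.
For $\o^\d=\g_1\cdots\g_k$ and $\l=\cf\g_k$ exactly one of the following holds:
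\begin{itemize}\itemsep=-1mm
\item[\rm(A)] $\l=\o$;
\item[\rm(B)] $\g_k=\l>\o$, $k>1$ and $\cf\g_{k-1}=\o$;
\item[\rm(C)] $\g_k=\l$, $k>1$ and $\o<\cf\g_{k-1}<\l$;
\item[\rm(D)] $\g_k=\l>\o$, and $k=1$ or $\cf\g_{k-1}\geq\l$;
\item[\rm(E)] $\g_k>\l>\o$.
\end{itemize}
The poset $\sq\P(\o^\d)$ is $\s$-closed in cases {\rm(A)} and {\rm(B)}.
It contains a complete copy of $\CP_{\cf\g_{k-1}}$ in case {\rm(C)}, and of $\CP_\l$ in cases {\rm(D)} and {\rm(E)}.
\end{fac}

\paragraph{Collapsing}
$\Col(\l,\chi)$ is the Boolean completion of $\la{}^{<\l}\chi,\supset\ra$.
The next two facts are folklore; for the first one see \cite{KCol}.

\begin{fac}\label{Fcol}
Let $\l$ be regular and $\chi=|{}^{<\l}\chi|>\l$.
A separative $\l$-closed poset of size $\leq\chi$ which collapses $\chi$ to $\l$ has the completion $\Col(\l,\chi)$.
\end{fac}

\begin{fac}\label{FCH}
A $\s$-closed poset which adds a new function $g:\o_1\to\fc$ collapses $\fc$ to $\o_1$.
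\end{fac}
\dok
Below any condition there is a binary tree of conditions $p_s$, $s\in{}^{<\o}2$, deciding initial segments $t_s$ of $g$, with $t_{s0}$ and $t_{s1}$ incompatible.
Its branches give $\fc$ possible initial segments $\bigcup_nt_{x|n}$ of $g$.
There are only $\fc$ systems $\la t_s\ra$, so by recursion we obtain $F:{}^{<\o_1}\fc\to\fc$ taking every value on the branches of every system.
By density, $\xi\mapsto F(g|\xi)$ is onto $\fc$.
\kdok

\paragraph{The algebras $P(\k)/[\k]^{<\k}$}
For a regular $\k$, the least size of a family in ${}^\k\k$ which is unbounded under eventual domination is denoted by $\fb_\k$. We have $\fb_\k\geq\k^+$.

\begin{fac}[Shelah \cite{She}]\label{FS}
Let $\k>\o$ be regular.

{\rm (a)} $\CP_\k$ makes every $\chi<\cc(\CP_\k)$, and in particular $\fb_\k$, countable.

{\rm (b)} There are $\fb_\k$ functions $\k\to\k$ such that, for each $S\in[\k]^\k$, one of them takes every value $\k$ times on $S$.
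\end{fac}

If $E\subset\k$ is a club and $\e\in E$, then $\e^*$ denotes the next element of $E$.

\begin{lem}\label{clubs}
Let $\k>\o$ be regular. There are $\fb_\k$ pairs $\la E,f\ra$, where $E\subset\k$ is a club and $f:E\to\k$, with the following property.
For all $g:\k\to\k$ and $\e_0<\k$ there is a pair such that $\min E\geq\e_0$ and $f$ takes every value $\k$ times on $\{\e\in E:\e^*\geq g(\e)\}$.
\end{lem}
\dok
Take the final segments of the clubs of closure points of the members of an unbounded family, and the restrictions to them of the functions from Fact \ref{FS}(b).
We may assume that $g$ is increasing. Let $g'$ be a member of the family which exceeds $g$ unboundedly often, and let $E$ be the club of its closure points $\geq\e_0$.
If $g'(\xi)>g(\xi)$ and $\e\leq\xi<\e^*$, then $\e^*>g'(\xi)>g(\e)$.
So the set in question is unbounded, and Fact \ref{FS}(b) applies.
\kdok

\section{Copies and the factors of $\o^\d$}\label{S3}
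In Sections \ref{S3}--\ref{S5} the ordinal $\a=\o^\d=\g_1\cdots\g_k$ is uncountable.
Elements of $\P(\a)$ are called {\it copies}. The other subsets of $\a$ are {\it null}, and they form an ideal.

\paragraph{Generic ultrapowers}
A $\P(\a)$-generic filter $G$ is an ultrafilter on $P(\a)^V$.
Sets, functions and cardinals belong to $V$ unless they are defined from $G$.
A set in $V[G]$ is {\it small} if its cardinality there is at most that of $\o_1^V$.
By Fact \ref{FK}, small means of size $\leq\fh_\a$.
Let $[f]$ be the class modulo $G$ of a function $f$ on $\a$.
For a map $\varphi$ from $\a$ onto a set $R$ and an ordinal $\tau$, let
$$M(\varphi,\tau)=\{[f\varphi]:f\in{}^R\tau\cap V\},$$
where juxtaposition of maps is composition. Let $M=M(\mathrm{id}_\a,\a)$.
Any two copies are isomorphic. So, if one copy forces that $M$ or a given cardinal is small, then all copies do.

\paragraph{Columns and pieces}
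Fix $l\leq k$ and put
$$\b=\g_1\cdots\g_{l-1},\quad \g=\g_l,\quad \g'=\g_{l+1}\cdots\g_k,\quad \ba=\g\g',\quad \k=|\g|,\quad \l=\cf\g .$$
Empty products are equal to $1$. Thus $\a=\b\ba$ and $|\ba|=\k$.
Comparing the normal forms of the exponents we see that $\xi\g'<\g\g'$ for $\xi<\g$.

The interval $[\b c,\b(c+1))$, where $c<\ba$, is the {\it column} $c$.
The map $\pi=\pi_l:\a\to\ba$ sends each point to its column, and $A_c=A\cap\pi^{-1}\{c\}$.
If $l=1$ or $\cf\b\geq\g$, let $\mu=1$ and $w(y)=\b$ for all $y$.
Otherwise let $\mu=\cf\b$, fix an increasing sequence $\la\b_i:i<\mu\ra$ of non-zero ordinals cofinal in $\b$, and let $w(\mu\xi+i)=\b_i$.
In both cases $\mu\ba=\ba$ and $\sum_{y<\mu\xi}w(y)=\b\xi$.

If $\l<\g$, we also fix a continuous increasing sequence $\la\xi_\nu:\nu<\l\ra$ cofinal in $\g$, with $\xi_0=0$, and put $I=\l\g'$.
For $u=\l\xi+\nu<I$, where $\nu<\l$, let
$$\nu(u)=\nu,\qquad \ell(u)=\xi_{\nu+1},\qquad J_u=[\g\xi+\xi_\nu,\g\xi+\xi_{\nu+1}),\qquad L_u=\pi^{-1}J_u .$$
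The sets $L_u$ are the {\it pieces}, and $\rho:\a\to I$ has the value $u$ on $L_u$.
A union of consecutive sets of types $\geq\b\ell(y)$, $y<I$, is a copy.
For each $\nu_0<\l$ the union of the pieces with $\nu(u)<\nu_0$ is null.

\begin{lem}\label{skel}
Let $A$ be a copy.

{\rm (a)} There is an increasing sequence $\la c_y:y<\ba\ra$ such that $\tp A_{c_y}\geq w(y)$.
If $\mu>1$, then $w$ can be replaced here by any function $\ba\to\b$.

{\rm (b)} If $\l<\g$ and $a:I\to\g$, then there is an increasing sequence $\la u_y:y<I\ra$ such that $\tp(A\cap L_{u_y})\geq\b\,a(y)$.

{\rm (c)} If $B\subset\a$, $\tp B\geq\b$ and $\tp\pi[B]<\g$, then for each $y$ there is $c$ such that $\tp B_c\geq w(y)$.
\end{lem}
\dok
(c) This is clear for $l=1$. If $\cf\b\geq\g$, then a sum of fewer than $\g$ ordinals below $\b$ is below $\b$.
In the remaining case $\b_i\xi<\b$ for all $\xi<\g$, because $\g\leq\g_{l-1}$.

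For (a) and (b) we need an observation. Let $\a=\sum_{u<R}a_u$, where $R<\g\g'$ and $a_u\leq\b\g$.
Call an interval $J\subset R$ {\it rich} if $\sup_{u\in J}a_u=\b\g$.
Then {\it there are $\g'$ many consecutive rich intervals, none of which has a rich proper initial segment}.
Indeed, cut $R$ from left to right, ending the current interval as soon as it is rich or reaches a multiple of $\g$ or $R$.
A proper initial segment of such an interval has length $<\g$ and its terms are bounded below $\b\g$, so its sum is $<\b\g$.
Hence each interval has the sum $\leq\b\g$, and there are at least $\g'$ many intervals.
If $R=\g q+r$, where $r<\g$, then $q<\g'$ and at most $q+2$ intervals are not rich.
This proves the observation for infinite $\g'$. If $\g'=1$, then $R<\g$, so $R$ is rich and we take its shortest rich initial segment.

(a) If $\mu>1$, apply the observation, with $l-1$ in place of $l$, to the terms $\tp A_c$, and choose one column from each rich interval.
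The case $l=1$ is trivial. If $\cf\b\geq\g$, then by (c) the union of the sets $A_c$ of type $<\b$ has type $\leq\b\g'<\a$.
So the remaining columns carry a copy.

(b) Apply the observation to $a_u=\tp(A\cap L_u)<\b\g$.
In each of the intervals obtained, the terms are cofinal in $\b\g$, but they are bounded up to any given index.
As $\l=\cf(\b\g)$, we can choose in it, by recursion, $\l$ many increasing indices whose terms exceed prescribed bounds.
\kdok

For $S\subset\ba+1$ with $\ba\in S$, and for $c\leq\ba$, let $q_S(c)=\min(S\setminus c)$.

\begin{lem}\label{dens}
Let $\l<\g$.

{\rm (a)} If $\tp S<\g$, then there is $B\in G$ such that $q_S\pi$ is constant on each set $B\cap L_u$.

{\rm (b)} If $l<k$ and $\l<\g_{l+1}$, then $M(\rho,\l)=M(\pi_{l+1},\l)$.
\end{lem}
\dok
Both are density arguments below a copy $A$.

(a) Apply Lemma \ref{skel}(b) with $a(y)=\ell(y)(\tp S+1)$, and in $A\cap L_{u_y}$ keep a set of type $\b\ell(y)$ on which $q_S\pi$ is constant.

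(b) Here $I=\g'$. By Lemma \ref{skel}(a) for $l+1$ there are consecutive fibres of $\pi_{l+1}$ in which $A$ has types $>\b\ell(y)\l$, for $y<I$.
In the $y$-th of them keep one piece in which $A$ has type $\geq\b\ell(y)$.
On the resulting copy the maps $\rho$ and $\pi_{l+1}$ determine each other.
\kdok

\section{Factors of regular cardinality}\label{S4}
\paragraph{Comparing the values of a collapsing map}
\begin{lem}\label{chain}
Let $\B$ be a Boolean algebra which makes a cardinal $\chi$ countable, let $\tau$ be an infinite cardinal, and let $b_d:P(\a)\to\B$, for $d\in D$, be monotone maps, where $|D|\leq\tau$.
Suppose that $A_0\in G$ and that for each copy $A\subset A_0$:
\begin{itemize}\itemsep=-1mm
\item[\rm(i)] $b_d(A)\neq0$ for some $d$;
\item[\rm(ii)] if $\CO_0,\CO_1\subset\B^+$ are open sets with dense union, then there are $e<2$ and a copy $B\subset A$ such that $b_d(B)\in\CO_e\cup\{0\}$ for all $d$.
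\end{itemize}
Then in $V[G]$ there is a relation $\preceq$ on $\chi$, under which any two elements are comparable, with the following property.
For each $j<\chi$ there is a sequence $\la s_d:d\in D\ra\in V$ of finite sets such that
\begin{equation}\label{fin}
\forall i\preceq j\;\;\exists B\in G\;\;\forall d\in D\;\;(b_d(B)\neq0\Rightarrow i\in s_d).
\end{equation}
Moreover, $|\chi|\leq|\tau^+|$ in $V[G]$.
\end{lem}
\dok
Let $\dot g$ be a $\B$-name for an injection $\chi\to\o$.
Put $i\preceq j$ iff, for some $B\in G$, each non-zero $b_d(B)$ forces $\dot g(i)\leq\dot g(j)$.
Comparability follows from (ii).
By (ii) again, for a given $j$ there is $A\in G$ such that each non-zero $b_d(A)$ decides the finite set $\{i:\dot g(i)\leq\dot g(j)\}$.
Let $s_d$ be its value, or $\emptyset$ if $b_d(A)=0$.
Intersecting a witness for $i\preceq j$ with $A$ we obtain (\ref{fin}).

By (i), the predecessors of $j$ lie in $\bigcup_ds_d$, a ground model set of size $\leq\tau$.
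So, if $\chi\geq\tau^+$, then each $j$ is a predecessor of some $i<\tau^+$, and $\chi$ is a union of $\tau^+$ sets of size $\leq\tau$.
\kdok

\begin{prop}\label{cofin}
If $\l>\tau:=\max(|\g'|,\o)$, then $|\fb_\l|\leq|\tau^+|$ in $V[G]$.
\end{prop}
\dok
For $\xi<\g'$ let $A^\xi=\{x<\b\g:\b\g\xi+x\in A\}$.
By Lemma \ref{skel}(a) for $l+1$ (or trivially, if $l=k$), $A$ is a copy iff $\g'$ many of the sets $A^\xi$ have type $\b\g$.
So Lemma \ref{chain} applies to the quotient of $P(\b\g)$ by the sets of smaller type, where $b_\xi(A)$ is the class of $A^\xi$.
For (ii), we shrink each $A^\xi$ separately and then divide the indices $\xi$ into two classes.
Thus every cardinal which $\P(\b\g)$ makes countable has size $\leq|\tau^+|$ in $V[G]$.
If $\g>\l$ or $\mu=1$, then $\b\g$ is in case (D) or (E), and we are done by Facts \ref{FK} and \ref{FS}(a).

Let $\g=\l$ and $\mu>1$. Then $|\mu^+|\leq|\tau^+|$ in $V[G]$: this is trivial for $\mu=\o$, and otherwise $\b\g$ is in case (C).
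By homogeneity we may assume that $G$ contains $A_0=\{\b y+z:y<\ba,\ z<w(y)\}$.
For $\xi<\g'$ and $i<\mu$ let $b_{\xi i}(A)$ be the class in $P(\l)/[\l]^{<\l}$ of the set of $j<\l$ such that $A$ meets the column $\l\xi+\mu j+i$.

Let $A\subset A_0$ and $\tp A^\xi=\b\l$.
For each $i_0<\mu$ we have $\b_{i_0}\l<\b$, so $A^\xi$ has $\l$ many columns of type $\geq\b_{i_0}$.
Of these, $\l$ many have the same $i$, and $i\geq i_0$ because $A\subset A_0$.
For an unbounded set of $i_0$ these values $i$ are distinct.
For each such $i_0$ keep $\l$ many of the corresponding columns, so that $b_{\xi i}$ lies in $\CO_0\cup\CO_1$, and discard all other columns.
The remaining part of $A^\xi$ still has type $\b\l$.
Doing this for all such $\xi$, and dividing the pairs $\la\xi,i\ra$ into two classes, we obtain (i) and (ii).
By Lemma \ref{chain}, $|\fb_\l|\leq|\max(\tau,\mu)^+|\leq|\tau^+|$.
\kdok

\paragraph{Factors whose cofinality is below their cardinality}
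\begin{prop}\label{limit}
Let $\k$ be regular and $\l,|\g'|<\k$. If $|I|^+$ and $M(\rho,\l)$ are small, then $\fb_\k$ is small.
\end{prop}
\dok
Since $\g>\k$ is closed under products, $\g=\k^\eta$ for an infinite $\eta$ which is closed under sums, and hence under natural sums $\oplus$.
Choose $\z_\nu<\eta$, for $\nu<\l$, such that $\k^{\z_\nu}\geq\xi_{\nu+1}$.
Write $\ba+1$ as a continuous increasing union of sets $N_\e$, $\e<\k$, of size $<\k$, with $\ba\in N_0$, and let $q_\e=q_{N_\e}$.
For each $c$ the sequence $\la q_\e(c):\e<\k\ra$ is non-increasing, so it has finitely many values, and the last one is $c$.

\medskip\noindent
{\it Step 1: $\k$ is small.}
Let $\Gamma$ be the set of limit $\e<\k$ such that $[q_\e\pi]<[q_{\e'}\pi]$ for all $\e'<\e$.
Fix $\e_0<\k$. By Lemma \ref{dens}(a), $q_{\e_0}\pi$ has at most $|I|$ values $t$ on some set in $G$.
For $\e\leq\e_0$ we have $q_\e=q_\e q_{\e_0}$.
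So $\Gamma\cap\e_0$ lies in the closure of the set of places at which one of the sequences $\la q_\e(t)\ra$ drops.
This is a ground model set of size $\leq|I|$, and hence $\tp\Gamma\leq|I|^+$.
In $V$ there are $\k$ disjoint stationary sets of ordinals of cofinality $\l$. So it suffices to show that $\Gamma$ meets each such stationary set $S$.

Given a copy $A$, use Lemma \ref{skel}(b) to find consecutive sets $A_{yj}\subset A\cap L_{u_y}$, for $j<\k$, of type $\b\ell(y)\o$.
Let $t_{yj}=\sup\pi[A_{yj}]$ and $t_y=\sup_jt_{yj}$.
For club many $\e$ and all $y<I$, we have $t_{yj}\in N_\e$ for $j<\e$, and $N_\e\cap t_y$ lies below $\pi[A_{y\e}]$.
Take $\e\in S$ which is the limit of an increasing sequence $\la\e_\nu:\nu<\l\ra$ from this club, and let $B=\bigcup_yA_{y\e_{\nu(y)}}$.
On the $y$-th summand $q_\e\pi<t_y\leq q_{\e_{\nu(y)}}\pi$.
For each $\nu_0<\l$ the union of the summands with $\nu(y)<\nu_0$ is null.
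So the copy $B$ forces $\e\in\Gamma$.

\medskip\noindent
{\it Step 2: Lemma \ref{chain} applies with $\chi=\fb_\k$.}
Let $D=\{t\leq\ba:\cf t=\k\}$. For $t\in D$ fix a non-decreasing unbounded map $r_t:t\to\k$, and let $b_t(A)$ be the class of $r_t[\pi[A]\cap t]$ in $P(\k)/[\k]^{<\k}$.
Then $b_t(A)\neq0$ iff $\pi[A]\cap t$ is cofinal in $t$, which gives (i).

For (ii), call $B\subset\a$ an {\it $e$-set} if $b_t(B)\in\CO_e\cup\{0\}$ for all $t$.
We prove the following by induction on $\z=\z^0\oplus\z^1<\eta$:
{\it a subset $Y$ of a piece with $\tp Y=\b\k^{2\z+2}$ contains, for some $e<2$, an $e$-set of type $\b\k^{\z^e}$.}

Let $t=\sup\pi[Y]$ and divide $Y$ into $\k$ consecutive blocks of type $\b\k^{2\z+1}$.
Passing to final segments of the blocks we make $r_t\pi$ constant on each of them.
Keep $\k$ many blocks $Y_i$, $i<\k$, such that $b_t(\bigcup_iY_i)$ lies in some $\CO_e$.
If $\z^e=0$, use Lemma \ref{skel}(c) to choose $B_i\subset Y_i$, for $i<\mu$, of type $w(i)$ and within one column.
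If $\z^e>0$, write $\k^{\z^e}=\sum_{i<\theta}\k^{\z(i)}$, where $\theta\leq\k$ and $\z(i)<\z^e$.
Apply the induction hypothesis inside $Y_i$, with $\z(i)$ in place of $\z^e$.
Either we find the required $(1-e)$-set, or we find $e$-sets $B_i\subset Y_i$ of types $\b\k^{\z(i)}$ for all $i<\theta$.
The set $B=\bigcup_iB_i$ has type $\b\k^{\z^e}$, and $b_t(B)\in\CO_e\cup\{0\}$.
If $t'<t$ and $b_{t'}(B)\neq0$, then fewer than $\k$ of the sets $\pi[B_i]$ begin below $t'$, so $b_{t'}(B)=b_{t'}(B_i)$ for some $i$.
Thus $B$ is an $e$-set.

By Lemma \ref{skel}(b), a copy now contains consecutive $e(y)$-sets of types $\b\k^{\z_{\nu(y)}}$, $y<I$.
For some $e$ the union of those with $e(y)=e$ is a copy, and it is an $e$-set because $|I|<\k$.

\medskip\noindent
{\it Step 3: sets of bounded order type.}
We construct sets $X^i_\z\subset\ba+1$, for $i<\fb_\k$ and $\z<\eta$, such that $\tp X^i_\z\leq\k^{2\z+5}$ and:
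\begin{itemize}
\item[$(*)$] if the sets $Z_y$, $y<I$, lie in distinct pieces and $\tp Z_y=\b\k^{\z(y)+1}$, then there is $i$ such that $\tp(Z_y\cap\pi^{-1}X^i_{\z(y)})\geq\b\k^{\z(y)}$ for all $y$.
\end{itemize}
Let $\la E,f\ra$ be the $i$-th pair from Lemma \ref{clubs}. Composing with a surjection, we let $f$ take its values in $\eta$.
Call $\e\in E$ a {\it jump} of $c$ if $q_{\e^*}(c)<q_\e(c)$.
For $\e\in E$ and $t\in N_\e$ let $X(t,\e,\z)$ consist of those $c$ for which $q_\e(c)=t$ and, on the jumps of $c$ which are $\geq\e$, the function $f$ is strictly decreasing and less than $\z$.

An element $c\neq t$ of this set has a first jump $\e'\geq\e$, and $c\in X(t',\e'^*,f(\e'))$ for $t'=q_{\e'^*}(c)$.
The map $c\mapsto\la\e',t'\ra$ is lexicographically non-decreasing and its range has type $\leq\k$.
By induction on $\z$ we get $\tp X(t,\e,\z)\leq\k^{2\z}\k+1\leq\k^{2\z+2}$.
So the set
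$$X^i_\z=\textstyle\bigcup\{X(t,\min E,\z+1):t\in N_{\min E}\}$$
has type $\leq\k^{2\z+5}$.

To prove $(*)$, let $Z=\bigcup_yZ_y$.
Call $t$ {\it $\z$-heavy} if $t=\sup\pi[Y]$ for a subset $Y$ of some $Z_y$ with $\tp Y=\b\k^{\z+1}$.
By a {\it task} we mean either the set of $\z$-heavy points, for some $\z<\eta$, or the set $\{c:\tp Z_c\geq w(j)\}$, for some $j<\mu$. Enumerate the tasks in type $\leq\k$.
A $\z$-heavy point $t$ has cofinality $\k$. The $\z'$-heavy points are cofinal in $t$ for each $\z'<\z$, and so are the tasks of the second kind, by Lemma \ref{skel}(c).
Choose $g:\k\to\k$ as follows: whenever $t\in N_\e\cap D$ and one of the first $\e$ tasks is cofinal in $t$, that task meets $N_{g(\e)}$ in the interval $(\sup(N_\e\cap t),t)$.
Take $\la E,f\ra$ for $g$ as in Lemma \ref{clubs}, such that $N_{\min E}$ contains all the points $\sup\pi[Z_y]$.
It suffices to show, by induction on $\z$, that
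$$\tp\big(Z\cap\pi^{-1}[X(t,\e,\z+1)\cap(a,t)]\big)\geq\b\k^\z$$
whenever $\e\in E$, the point $t\in N_\e$ is $\z$-heavy and $a<t$.

For each task cofinal in $t$ there are arbitrarily large $\e'\in E$ such that $f(\e')=\z$ and the task has an element $t'\in N_{\e'^*}$ with $a':=\sup(N_{\e'}\cap t)<t'<t$. Then
$$t'\in X(t',\e'^*,\z)\cap(a',t']\subset X(t,\e,\z+1).$$
If $\z=0$, the tasks of the second kind give columns of type $\geq w(j)$ cofinally in $t$, for every $j$, and so the type is $\geq\b$.
If $\z>0$, then for each $\z'<\z$ the induction hypothesis, applied at $\z'$-heavy points $t'$, gives $\k$ many consecutive sets of type $\b\k^{\z'}$. So the type is $\geq\b\k^\z$.

\medskip\noindent
{\it Step 4: a small cofinal set.}
For $h:I\to\l$ let $X^i_h=\bigcup_u(X^i_{\z_{h(u)}}\cap J_u)$.
Let $i(h)$ be the least $i$ such that $\pi^{-1}X^i_h\in G$, if there is one.
It depends only on $[h\rho]$, so the set $W$ of all $i(h)$ is small.
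We claim that each $j<\fb_\k$ satisfies $j\preceq i$ for some $i\in W$.
Then $\fb_\k$ is a union of $|W|$ sets of size $\leq\k$, and Step 1 finishes the proof.

If the claim fails, then a copy $A$ forces that $i\preceq j$ for all $i\in W$, and that (\ref{fin}) holds for $j$ with a certain sequence $\la s_t:t\in D\ra$.
Use Lemma \ref{skel}(b) to find in $A\cap L_{u_y}$ a sequence of $\mu\k^{\z+1}$ many consecutive blocks of type $\b\k^{2\z+6}$, where $\z=\z_{\nu(y)}$.
Consider the $\xi$-th of these blocks, and let $c$ be its first column.
Remove from it the sets $\pi^{-1}X^i_\z$ for all $i\in s_t$ and all $t\in D\cap\{q_\e(c):\e<\k\}$.
These are finitely many sets of smaller type, so the type of the block does not change.
From what is left choose a set of type $w(\xi)$ within one column.
Let $Z_y$ be the union of the chosen sets; its type is $\b\k^{\z+1}$.

Let $Z=\bigcup_yZ_y$ and let $h(u_y)=\nu(y)$, with $h=0$ elsewhere.
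By $(*)$, some set $Z\cap\pi^{-1}X^{i_0}_h$ is a copy. Take a generic filter $G$ containing it.
Then $i=i(h)$ exists and $i\preceq j$.
By (\ref{fin}) there are a copy $B\subset Z\cap\pi^{-1}X^i_h$ and $t\in D$ such that $\pi[B]\cap t$ is cofinal in $t$ and $i\in s_t$.
Let $t\in N_\e$, and take $x_0,x\in B$ with $\sup(N_\e\cap t)<\pi(x_0)<\pi(x)<t$.
These points come from different blocks, so the first column $c$ of the block of $x$ satisfies $q_\e(c)=t$.
By the construction $\pi(x)\notin X^i_h$, a contradiction.
\kdok

\paragraph{From $\fb_\k$ to the ultrapower}
\begin{prop}\label{onto}
Suppose that $\varphi=\pi$ and $\tau=\k$, or that $\l<\g$, $\varphi=\rho$ and $\tau=\l=|I|$.
If $\tau$ is regular and uncountable, then $|M(\varphi,\tau)|\leq|\fb_\tau|$ in $V[G]$.
\end{prop}
\dok
Let $R=\ba$ and $v=w$ in the first case, and $R=I$ and $v(y)=\b\ell(y)$ in the second.
Write $A(u)=\tp(A\cap\varphi^{-1}\{u\})$.
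We have $\sum_{y<R}v(y)=\a$, and by Lemma \ref{skel} each copy $A$ has a {\it skeleton}, that is, an increasing sequence $\la u_y:y<R\ra$ with $A(u_y)\geq v(y)$.
The ordinal $R$ is a union of consecutive intervals of type $\tau$, and for each $y$ there are $\tau$ many $y'$ in the interval of $y$ such that $v(y')\geq v(y)$.

Consider pairs $\la A,f\ra$, where $A$ is a copy and $f:R\to\tau$. Two pairs $\la A,f\ra$ and $\la A',f'\ra$ are {\it close} if the ordinal sum of the terms $\min(A(u),A'(u))$, taken over the $u$ with $f(u)=f'(u)$, equals $\a$.
Let $\mathcal A$ be a maximal family of pairs no two of which are close.
Each pair $\la A,f\ra$ is close to some $\la A',f'\ra\in\mathcal A$, and then $f\varphi=f'\varphi$ on a copy contained in $A$.
By density, $|M(\varphi,\tau)|\leq|\mathcal A|$.

There is a family $\CF$ of $\fb_\tau$ functions $g=\la g_1,g_2\ra:R\to R\times\tau$ such that, for any $\tau$ sets from $[R]^\tau$, some $g\in\CF$ takes every value $\tau$ times on each of them.
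Indeed, identify $R$ and $R\times\tau$ with $\tau$ and, for a pair $\la E,f\ra$ from Lemma \ref{clubs}, let $g$ have the value $f(\e)$ on $[\e,\e^*)$. If this interval is long enough, it meets the first $\e$ of the given sets.

Say that $g$ {\it picks} $\la A',f'\ra\in\mathcal A$ if there is $B\in G$ such that $g_1$ is strictly increasing on $\varphi[B]$, and $B(u)\leq A'(g_1(u))$ and $g_2(u)=f'(g_1(u))$ for all $u\in\varphi[B]$.
Two pairs picked by $g$ have a common witness $B$, so they are close and hence equal.
It remains to show that each $\la A',f'\ra\in\mathcal A$ is picked.

Let $A$ be a copy, and let $\la u_y\ra$ and $\la u'_y\ra$ be skeletons of $A$ and $A'$.
Let $R_y$ be the set of all $u_{y'}$ such that $y'$ is in the interval of $y$ and $v(y')\geq v(y)$. Take $g\in\CF$ for these sets.
By recursion within each interval choose increasing $z_y\in R_y$ such that $g(z_y)=\la u'_y,f'(u'_y)\ra$.
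Keep a subset of type $v(y)$ of each $A\cap\varphi^{-1}\{z_y\}$.
The union of these sets is a copy which forces that $g$ picks $\la A',f'\ra$.
\kdok

\section{The $\s$-closed case}\label{S5}
In this section $\a$ is in case (A) or (B). So $V[G]$ has no new countable sequences of elements of $V$.

\paragraph{Diagonal unions}
\begin{lem}\label{glue}
There are a copy $K$, a partition of $K$ into null sets $K_n$, $n<\o$, with pairwise disjoint images under each $\pi_l$, and upward closed families $\CR_m$, $m<\o$, of non-empty subsets of $\a$, such that:

{\rm (a)} Each copy is in every $\CR_m$. If $Z\subset K$ and $Z\in\CR_{m+1}$, then $Z\cap K_n\in\CR_m$ for some $n$.

{\rm (b)} The isomorphism between any two copies preserves membership in $\CR_m$.

{\rm (c)} If $A_0\supset A_1\supset\cdots$ are copies, $n_0<n_1<\cdots$, $Z_j\subset A_j\cap K_{n_j}$ and $Z_j\in\CR_j$, then $\bigcup_jZ_j$ is a copy which forces $A_j\in G$ for all $j$.
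\end{lem}
\dok
In case (A) divide $K=\a$ into $\o$ bounded intervals $K_n$ which are unions of fibres of $\pi_k$.
Write $\a=\sum_m\a_m$, where $\la\a_m\ra$ is a non-decreasing sequence of powers of $\o$ below $\a$.
Let $\CR_m$ consist of the sets having a bounded subset of type $\a_m$.

In case (B) take $l=k$, so that $\a=\b\l$ and $\cf\b=\o$.
Choose non-zero ordinals $a_m$ cofinal in $\b$ such that $a_m\l<a_{m+1}$, and divide $\l$ into unbounded sets $S_n$.
Let $K_n=\{\b\xi+z:\xi\in S_n,\ z<a_n\}$, and let $\CR_m$ consist of the sets which meet every non-empty final segment of $\a$ in type $\geq a_m$.
If $Z\subset K$ and no $Z\cap K_n$ is in $\CR_m$, then $Z$ meets some final segment in type $\leq a_m\l$, which gives (a).
A set belonging to all $\CR_m$ contains bounded copies of $\b$ arbitrarily high, so it is a copy.

The remaining assertions are immediate. In (c), the union is contained in $A_j$ modulo finitely many of the sets $K_n$.
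\kdok

If $B_j\subset A_j\cap K$ are copies, then by (a) we can choose the numbers $n_j$ so that (c) applies to $Z_j=B_j\cap K_{n_j}$.
We call the resulting copy a {\it diagonal union} of the sets $B_j$.
The point is that $B_j$ need not be compatible with $A_{j+1}$. So $B_j$ may be chosen using information decided by $A_{j+1}$, and the diagonal union still forces that information.

\begin{prop}\label{CH}
The cardinal $\fc$ is small. Hence CH holds in $V[G]$.
\end{prop}
\dok
Assume that $\fc\geq\o_2$. By Fact \ref{FCH} it suffices to add a new function $\o_1\to\fc$, and collapsing $\o_2$ does so.
Let $\g=\g_l$ be the last uncountable factor.
If $\l>\o$, then $\o_2$ is collapsed by Proposition \ref{cofin}.
So let $\l=\o$. Then $I$ is countable and $K=\a$.
By Lemma \ref{skel}(b), each copy $A$ has {\it splitting columns} $z_y\in J_{u_y}$, $y<I$, with $u_y$ increasing: the parts of $A\cap L_{u_y}$ on which $\pi\leq z_y$ and $\pi>z_y$ both have type $\geq\b\ell(y)$.

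Suppose that $\k=\o_1$, and write $\ba+1$ as an increasing union of countable sets $S_\e\ni\ba$, $\e<\o_1$.
By Lemma \ref{dens}(a), in $V[G]$ we can choose $r_\e:I\to\ba+1$ such that $[q_{S_\e}\pi]=[r_\e\rho]$.
If $S_\e$ contains splitting columns of $A$, then for every $r$ the functions $q_{S_\e}\pi$ and $r\rho$ differ on a copy contained in $A$.
So no copy decides all the $r_\e$, and $\e\mapsto r_\e$ is a new function into a set of size $\fc$.

Suppose that $\k\geq\o_2$. By Lemma \ref{dens}(a) and the existence of splitting columns, each countable $S$ is contained in a countable $S'$ such that $[q_{S'}\pi]<[q_S\pi]$.
In $V[G]$ take an increasing sequence of countable sets $S_\e$, $\e<\o_1$, with $[q_{S_{\e+1}}\pi]<[q_{S_\e}\pi]$, and let $Y=\bigcup_\e S_\e$.
Then $q_Y\pi$ has uncountably many values on each $B\in G$.
Otherwise the values would lie in some $S_\e$, and on $B$ we would have $q_{S_\e}\pi=q_Y\pi\leq q_{S_{\e+1}}\pi$.

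Assume that $A_0$ forces that $\o_2$ is preserved.
Given $A_j$, find consecutive sets $A_{y\z}\subset A_j\cap L_{u_y}$, $\z<\o_2$, of type $\b\ell(y)\o$.
The convex hulls of the sets $\pi[A_{y\z}]$ are disjoint.
So there are $\z$ and $A_{j+1}\subset A_j$ which forces that $Y$ misses the hull of $\pi[A_{y\z}]$ for every $y$. Let $B_j=\bigcup_yA_{y\z}$.
A diagonal union of the sets $B_j$ forces that $q_Y\pi$ has countably many values on it, a contradiction.
\kdok

\paragraph{Functions bounded on the pieces}
Let $\l<\g$. For $s:I\to\g\setminus\{0\}$ let $\CF_s$ be the set of functions $f$ on $\ba$ such that $f[J_u]\subset s(u)$ for all $u$.

\begin{prop}\label{GP}
If $K$ forces that $M(\rho,\l)$ is small, then for each $s$ it forces that the set $\{[f\pi]:f\in\CF_s\}$ is small.
\end{prop}
\dok
By Lemma \ref{skel}(a) we may work below a copy $C\subset K$ whose non-empty columns have types in the range of $w$.
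In $V[G]$, for each element of $M(\rho,\l)$ choose, if possible, a representative $h\rho$ and a set $X\subset\ba$ such that $\pi^{-1}X\in G$ and $\tp(X\cap J_u)\leq\mu\xi_{h(u)+1}$ for all $u$.
The family $\CX$ of the chosen sets is small. Let $p_X(c)=\tp(X\cap c)$.

\begin{cla}\label{cut}
For each copy $A\subset C$ there are a set $X$, a copy $A'\subset A$ forcing $X\in\CX$, and distinct columns $e(c,z)$, for $y<I$, $c\in J_y$ and $z<s(y)$, such that:
\begin{itemize}\itemsep=-1mm
\item[\rm(i)] $p_X(e(c,z))$ depends only on $c$ and is strictly increasing in $c$;
\item[\rm(ii)] $\tp A_{e(c,z)}\geq\tp C_c$.
\end{itemize}
\end{cla}
\dok
By Lemma \ref{skel}(b), find in $A\cap L_{u_y}$ a sequence of $\mu a$ many consecutive blocks of type $\b a(\mu a+1)\o$, where $a=\ell(y)$.
Distinct blocks have no common column.
From the $\xi$-th block choose a set of type $w(\xi)$ within one column.
The union $Z$ of all these sets is a copy, $\tp(Z\cap L_{u_y})=\b a$ and $\tp(\pi[Z]\cap J_{u_y})=\mu a$.
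Let $h(u_y)=\nu(y)$, with $h=0$ elsewhere. Then $Z$ forces that a set was chosen for $[h\rho]$.
So there are $X$ and $A'\subset Z$ forcing $X\in\CX$, such that $\pi[A']\subset X$ and $\tp(X\cap J_u)\leq\mu\xi_{h(u)+1}$ for $u\in\rho[A']$.
For such $u$, every block in $L_u$ has a subset of type $\b\xi_{h(u)+1}$ on which $p_X\pi$ is constant.

Apply Lemma \ref{skel}(b) to $A'$ to obtain increasing $v_y$ such that $\tp(A'\cap L_{v_y})\geq\b b_y$, where $b_y=\o(\ell(y)+s(y))$.
Then $\xi_{h(v_y)+1}\geq b_y$, and $A'$ meets at least $b_y$ many blocks in $L_{v_y}$.
To the $\xi$-th element $c$ of $J_y$ assign the block with index $2\xi+1$ among them.
In that block take $s(y)$ many consecutive sets of type $\b\o$, on whose union $p_X\pi$ is constant.
By Lemma \ref{skel}(c), the $z$-th of these sets has a column $e(c,z)$ satisfying (ii).
Between any two assigned blocks there is a column from $X$, which gives (i).
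\kdok

For a copy $D$ let $D(f,g)=\{x\in D:f\pi(x)=g\pi(x)\}$.

\begin{cla}\label{guess}
For each $m$, the copy $C$ forces that there is a small family $\mathcal G$ of ground model functions such that for all copies $D\subset C$ and all $f\in\CF_s$ we have $D(f,g)\in\CR_m$ for some $g\in\mathcal G$.
\end{cla}
\dok
Suppose that $A_0\subset C$ forces the contrary.
In $V[G]$, each sequence $\la X^n:n<\o\ra$ from $\CX$ defines a ground model function $p$ on $\pi[K]$ by
$$p(c)=\la n,p_{X^n}(c)\ra\quad\mbox{for }c\in\pi[K_n].$$
For each such $p$ choose, if possible, a set $T_p\subset\pi[K]$ on which $p$ is injective and such that $\pi^{-1}T_p\in G$.
By Proposition \ref{CH}, the family $\mathcal T$ of the chosen sets is small.

Given $A_j$, take $X_j$, $A'_j$ and $e_j$ from Claim \ref{cut}.
For $T\in\mathcal T$ and $n<\o$ let $g^j_{Tn}(c)$ be the least $z$ such that $e_j(c,z)\in T\cap\pi[K_n]$, or $0$ if there is none.
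These functions form a small family.
So there are a copy $D_j\subset C$, a function $f_j\in\CF_s$ and $A_{j+1}\subset A'_j$ which forces
\begin{equation}\label{miss}
D_j(f_j,g^j_{Tn})\notin\CR_m\quad\mbox{for all }T\in\mathcal T\mbox{ and }n<\o .
\end{equation}
By (i) and (ii) there is an increasing map $\psi_j:D_j\to A_j$ which sends the points of the column $c$ into the column $e_j(c,f_j(c))$.
Let $B=\bigcup_j(\psi_j[D_j]\cap K_{n_j})$ be a diagonal union, and let $G$ contain $B$.

All the sets $X_j$ belong to $\CX$. Define $p$ from a sequence in which $X^{n_j}=X_j$.
By (i), $p$ is injective on $\pi[B]$, so $T=T_p$ exists.
The set $B\cap\pi^{-1}T$ is a copy. Hence, for some $j$ and $n=n_j$, the set $Z=\psi_j[D_j]\cap K_n\cap\pi^{-1}T$ is in $\CR_m$.
If $\psi_j(x)\in Z$ and $c=\pi(x)$, then $e_j(c,f_j(c))\in T\cap\pi[K_n]$.
No other $e_j(c,z)$ lies in this set, because of (i) and the injectivity of $p$ on $T$. So $g^j_{Tn}(c)=f_j(c)$.
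Thus $\psi_j^{-1}[Z]\subset D_j(f_j,g^j_{Tn})$, and Lemma \ref{glue}(b) contradicts (\ref{miss}).
\kdok

Let $\mathcal G$ be the union of the families from Claim \ref{guess} for all $m$.
Let $\mathcal G^*$ consist of the functions on $\pi[K]$ which agree on each $\pi[K_n]$ with a member of $\mathcal G$.
By Proposition \ref{CH} it is a small subset of $V$.
Let $f\in\CF_s$ and let $A_0\subset C$ be a copy.
Given $A_j$, remove from it the sets $K_n$ with $n\leq n_{j-1}$ (none if $j=0$), and apply Claim \ref{guess} for $m=j+1$ and Lemma \ref{glue}(a).
We obtain $n_j>n_{j-1}$, a function $g_j$ and $A_{j+1}\subset A_j$ forcing $g_j\in\mathcal G$, such that $Z_j=A_j(f,g_j)\cap K_{n_j}\in\CR_j$.
By Lemma \ref{glue}(c), the copy $\bigcup_jZ_j$ forces $[f\pi]=[g\pi]$ for some $g\in\mathcal G^*$.
\kdok

\section{The posets $\P(\a)$ and collapsing algebras}\label{S6}
\paragraph{ZFC results}
\begin{te}\label{ultra}
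If $\d\geq\o_1$ is good and $\a=\o^\d$, then $\P(\a)$ forces that the ultrapower $M=({}^\a\a\cap V)/G$ has size at most $\fh_\a$.
\end{te}
\dok
In cases (A) and (B) we may work below $K$, by homogeneity.
We prove the following for $l=k,k-1,\dots,1$, in the notation of Section \ref{S3}:
\begin{itemize}
\item[$(P_l)$] $\k^+$ is small; $M(\pi_l,\theta)$ is small for all regular $\theta\leq\k$; and $\fb_\k$ is small if $\k$ is regular.
\end{itemize}
If $\k=\o$, then $\a$ is in case (A), and Proposition \ref{CH} suffices.

Let $\k>\o$ and $\tau=\max(|\g'|,\o)$.
Then $\tau^+$ is small, by $(P_{l+1})$ or because $\tau=\o$.
If $\l>\o$ and $\l\geq\tau$, then $\fb_\l$ is small: we use Proposition \ref{cofin} if $\l>\tau$, and $(P_{l+1})$ if $\l=\tau$.
So $\max(\l,\tau)^+$ is small.

Next, $M(\rho,\l)$ is small whenever $\l<\g$.
If $l<k$ and $\l<\g_{l+1}$, this follows from Lemma \ref{dens}(b) and $(P_{l+1})$.
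Otherwise $|I|=\l$. Then we use Proposition \ref{onto} if $\l>\o$, and Proposition \ref{CH} if $\l=\o$, when $\a$ is in case (A).

Suppose that $\k$ is regular. If $\k=\max(\l,\tau)$, we already know that $\fb_\k$ is small, and otherwise this follows from Proposition \ref{limit}.
Proposition \ref{onto} now gives $(P_l)$.

Suppose that $\k$ is singular. Then $\l<\g$ and, since $\d$ is good, Proposition \ref{GP} applies.
With constant $s$ it shows that $M(\pi,\theta)$ is small for each $\theta<\g$.
If $\g>\k$, let $b:\ba\to\k$ be a bijection and $s(u)=\k$.
If $\g=\k$, let $b(\k\xi+i)=i$ and $s(u)=|\ell(u)|^+$.
In both cases $b\pi$ is bounded only on null sets.
Given $g_i\in\CF_s$, $i<\k$, there is $f\in\CF_s$ such that $f(c)\neq g_i(c)$ whenever $i<b(c)$.
So $\CF_s$ contains $\k^+$ functions with distinct classes $[f\pi]$, and $\k^+$ is small. This proves $(P_l)$.

Finally let $l=1$, so that $\pi$ is the identity and $\k=|\a|$.
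We have shown that $M(\pi,\k)$ is small unless $\g=\k$ is singular.
In that case let $f:\a\to\k$ and let $A$ be a copy.
Choose increasing $u_y$ such that $|A\cap L_{u_y}|\geq|\ell(y)+\l|^+$, and keep a subset of this size on which $f$ is bounded.
We see that $[f]$ is represented in some $\CF_s$ with $s(u)=\xi_{h(u)+1}$, where $h:I\to\l$.
The set of classes represented in this $\CF_s$ is small and depends only on $[h\rho]$.
Since $M(\rho,\l)$ is small, so is $M$.
\kdok

\noindent{\bf Proof of Theorem \ref{main}(a)--(c).}
By Fact \ref{FK} we identify $\P(\a)$ with a finite product $\prod_j\P(\a_j)$, where the $\a_j$ are the ordinals $\o^{\d_i}$, with repetitions.
Let $M_j$ be the ultrapower determined by the $j$-th coordinate of the generic filter.
In (a) and (b) all $M_j$ have size $\leq\fh_\a$.
For uncountable $\a_j$ this is Theorem \ref{ultra}.
Countable $\a_j$ occur only in (a), where $\fc$ is collapsed by Proposition \ref{CH}.

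For $X\in\P(\a_j)$ let $e_X:\a_j\to X$ be the isomorphism.
If $[e_X]=[e_{X'}]$, then these maps agree on a copy, and its image is a copy contained in $X\cap X'$.
So the map $\la X_j\ra_j\mapsto\la[e_{X_j}]\ra_j$ is injective on every antichain, which proves (a) and (b).

For (c) let $\k=|\a|$ and fix a bijection between $\k$ and $\o^{\d_n}$.
By diagonalization there are $\k^+$ functions $\k\to\k$, any two of which agree only on a bounded set.
They give distinct elements of the ultrapower of $\o^{\d_n}$.
\kdok

\begin{te}\label{colalg}
Let $\a$ be as in Theorem \ref{main} and let $\k=|\a|$.

{\rm (a)} Under the hypothesis of Theorem \ref{main}{\rm(a)} or {\rm(b)} we have $\ro(\sq\P(\a))\cong\Col(\fh_\a,2^\k)$ iff $\P(\a)$ has an antichain of size $2^\k$.

{\rm (b)} This isomorphism exists if $\d_n$ is good and either $2^\k=\k^+$ or $2^{<\k}=\k$.
It also exists if $\o^{\d_n}$ is in case {\rm(A)} or {\rm(B)} and $\k^{\aleph_0}=2^\k$.
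\end{te}
\dok
By Fact \ref{Fcol} the isomorphism exists iff $2^\k$ is collapsed to $\fh_\a$.
This gives (a) and the case $2^\k=\k^+$.
If $2^{<\k}=\k$, then the functions $\xi\mapsto Z\cap\xi$, for $Z\subset\k$, give $2^\k$ distinct elements of the ultrapower of $\o^{\d_n}$.
In the last case $\P(\o^{\d_n})$ forces $|\k|=\o_1$ and CH, so it collapses $\k^{\aleph_0}$ to $\o_1$.
\kdok

\paragraph{Ordinals of size $\o_1$}
The next two theorems prove Theorem \ref{main}(d).
The first one uses a decomposition of the Milner--Rado type. Such decompositions, and the role of $\o_1^{\o+2}$, go back to Erd\H os, Hajnal and Milner \cite{EHM}.
The second one uses the standard technique of ultrafilter limits of Cohen conditions.

\begin{te}
If $\o_1^{\o+2}\leq\a<\o_2$, then $\ro(\sq\P(\a))\cong\Col(\fh_\a,2^{\o_1})$.
\end{te}
\dok
It suffices to show that the leading term of $\a$ makes $2^{\o_1}$ small, so let $\a=\o^\d$.
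Write $\a+1$ as a continuous increasing union of countable sets $N_\e\ni\a$, $\e<\o_1$, and let $q_\e(x)=\min(N_\e\setminus x)$.
Call $\e$ a jump of $x$ if $q_{\e+1}(x)<q_\e(x)$, and let $m(x)$ be the number of jumps of $x$.
Dividing points according to their first jump, as in Step 3 of Proposition \ref{limit}, we see by induction on $n$ that $\{x:m(x)\leq n\}$ has type $\leq\o_1^{2n+3}$.
Fix surjections $e_\e:\o\to\e+1$ and define the finite sets
$$F(x)=\{e_\e(n):\e\mbox{ is a jump of }x\mbox{ and }n<m(x)\}.$$
Let $i<\o_1$, $t\in N_i$ and $\e\geq i$.
The points $x$ with $q_i(x)=t$ whose first jump $\geq i$ is $\e$ form an interval.
If $i=e_\e(n)$, then in this interval $i\notin F(x)$ implies $m(x)\leq n$. Hence
$$\tp\{x:i\notin F(x)\}\leq(\o_1^\o\o_1+1)\tp N_i<\o_1^{\o+2}.$$
So the functions $x\mapsto Z\cap F(x)$, for $Z\subset\o_1$, are pairwise different modulo $G$.
Their values lie in a set of size $\o_1$, and Theorem \ref{ultra} applies.
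\kdok

\begin{te}
Let $V\models\mathrm{GCH}$ and let $H$ be generic for $\Fn(\aleph_{\o_1},2)$.
In $V[H]$, if $\o_1\leq\a<\o_1^{\o+2}$, then $\P(\a)$ has no antichain of size $2^{\o_1}$.
\end{te}
\dok
In $V[H]$ we have $\fc=\aleph_{\o_1}$ and $2^{\o_1}=\fc^+$.
For $1\leq n<\o$ the sets of ordinals of type $<\o_1^n$ are closed under countable unions.
Also, if $p$ forces $\tp\dot B<\o_1^n$, then the set of ordinals which some extension of $p$ forces into $\dot B$ has type $<\o_1^n$.
For $n=1$ this follows from the ccc.
For $n+1$, the ccc gives a countable closed set $S\in V$ such that $p$ forces that $\dot B$ has type $<\o_1^n$ in every closed interval missing $S$, and we apply the induction hypothesis to these intervals.

For $t\leq\a$ of cofinality $\o_1$ let $\CJ_{tn}$ consist of the sets $B\subset\a$ such that $\tp(B\cap[a,t))<\o_1^n$ for some $a<t$.
This is a $\s$-ideal, and in $V[H]$ it is generated by its members from $V$.
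A copy $A$ is a countable union of consecutive sets of types $1$, $\o_1^n$ and $\o_1^{\o+1}$.
A set which is outside $\CJ_{tn}$ for all $n$ has type $\geq\o_1^{\o+1}$ in each interval $[a,t)$.
So there are a countable set $A^\circ\subset A$ and a countable list of ideals $\CJ_{tn}$ not containing $A$, such that every superset of $A^\circ$ which is outside all of them is a copy.

Let $A_i$, $i<\fc^+$, be copies, with names $\dot A_i$ supported by sets $S_i$ of size $\o_1$.
For each ideal $\CJ$ on the list of $A_i$ there are, in $V$, an ultrafilter $U$ on $\a$ disjoint from $\CJ$, a set $Z\in U$ and conditions $p^i_\xi\in\Fn(S_i,2)$, $\xi\in Z$, of equal size, such that $p^i_\xi\Vdash\xi\in\dot A_i$ and $\lim_Up^i_\xi\in H$.
Here the limit consists of the pairs which belong to $p^i_\xi$ for $U$-almost all $\xi$.
Indeed, below any $p\in\Fn(S_i,2)$ forcing $\dot A_i\notin\CJ$, the $\s$-completeness of $\CJ$ gives such conditions on a set $Z\notin\CJ$. Their limit extends $p$, so a density argument applies.

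Transfer these conditions to $\tp S_i$ by the order isomorphism.
There are only $\fc$ possibilities for $\tp S_i$, the set $A_i^\circ$, the list, the ultrafilters and the transferred sequences.
So all these data are the same for $\fc^+$ many $i$.
Among these indices there are $i\neq j$ such that the isomorphism $S_i\to S_j$ fixes $S_i\cap S_j$ pointwise.
To see this, below a given condition choose $\o_3$ indices, together with conditions forcing them into our set.
By GCH and the $\Delta$-system lemma, $\o_3$ of the supports are pairwise related as required, and by the ccc two of the corresponding conditions are compatible.

For each $\CJ$ on the common list, the sets $p^i_\xi\cup p^j_\xi$ are conditions whose $U$-limit is in $H$.
Every extension of this limit is compatible with $U$-almost all of them.
By genericity $A_i\cap A_j$ meets every member of $U$, so $A_i\cap A_j\notin\CJ$.
Thus $A_i\cap A_j$ is a copy.
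\kdok

\paragraph{The hypotheses of Theorem \ref{main}(b)}
\begin{ex}\label{ex}
Consistently, {\rm(\ref{max})} fails for $\a=\o_1+\o$. \rm
Force $\mathrm{MA}+\fc=\o_3$ by a ccc poset over a model of GCH.
Then $\cc(\CP_{\o_1})=\o_3$ (Baumgartner \cite{Baum}), while $\CP_\o$ is $\o_3$-closed and has an antichain of size $\o_3$.
By Easton's lemma the poset $\sq\P(\a)\cong\CP_{\o_1}\times\CP_\o$ preserves $\o_3$.
\end{ex}

The exponents not covered by Theorem \ref{ultra} are those in cases (C)--(E) for which $\o^\d$ has a factor of singular cardinality.
Goodness was used only to apply Proposition \ref{GP} to such a factor, and we have no substitute for diagonal unions in those cases.

\end{document}
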